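\documentclass{amsart}
\usepackage{times,hyperref,tikz}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\title[The negative beta transformation and a skew tent map]{The negative beta transformation as a first return map of a skew tent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao and Steiner proved that, for every $\beta>1$, the $(-\beta)$-transformation is locally eventually onto outside an explicit finite union of gaps, and that almost every orbit leaves these gaps.
We give a short, self-contained proof of their theorem.
Up to a reflection, the $(-\beta)$-transformation is a first return map of the continuous map $y\mapsto\max\{\beta(1-y),\,y-1\}$.
The gaps come from the period doublings of this map, and a single length estimate handles all~$\beta$.
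\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$.
Expansions in base $\beta$ are generated by R\'enyi's map $x\mapsto\beta x \bmod 1$~\cite{Renyi}.
In base $-\beta$, the same role is played by the \emph{$(-\beta)$-transformation}
\[
T=T_{-\beta}:\,(0,1]\to(0,1]\,,\quad x\mapsto-\beta x+\lfloor\beta x\rfloor+1\,.
\]
Ito and Sadahiro~\cite{IS} showed, for an affinely conjugate map, that the absolutely continuous invariant probability measure has a density proportional to
\begin{equation}\label{e:density}
h=\sum_{k\ge0}(-\beta)^{-k}\,\mathbf{1}_{(0,\,T^k(1)]}\,.
\end{equation}
This function can vanish on intervals; the maximal ones are called \emph{gaps}.

Liao and Steiner~\cite{LS} determined the gaps for all $\beta$.
Their main theorem says that $T$ is locally eventually onto on the complement of the gaps, and that almost every orbit ends up in this complement.
From it they deduced that $T$ is exact, as G\'ora~\cite{Gora} had conjectured, that $T$ has only one measure of maximal entropy, and that $\beta$ is a Perron number when the orbit of $1$ is finite.
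Their proof follows the orbit of $1$ by means of polynomial identities attached to the morphism $1\mapsto2$, $2\mapsto211$.
It then locates the discontinuities of high iterates of $T$ in four cases, separated by parity and by an auxiliary sequence of parameters, and it relies on~\cite{Gora} from the golden ratio upwards.
Independently, Hofbauer~\cite{Hofbauer} proved transitivity on a finite union of intervals, and counted these intervals, for a two-parameter family of maps with negative slopes.
A symbolic description of the support by codes is given by Nguema Ndong~\cite{NN}.

We prove the theorem of Liao and Steiner by removing the discontinuities.
In the coordinate $y=1-x$, the transformation $T$ becomes
\[
S:\,[0,1)\to[0,1)\,,\quad y\mapsto\beta(1-y)\bmod 1\,.
\]
Reduction modulo $1$ can be carried out by subtracting $1$ repeatedly.
Hence \emph{$S$ is the first return map to $[0,1)$ of the continuous map}
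\[
R:\,[0,\beta]\to[0,\beta]\,,\quad y\mapsto\begin{cases}\beta(1-y)&\text{if } y<1,\\ y-1&\text{if } y\ge1.\end{cases}
\]
This is a skew tent map, drawn upside down; see Figure~\ref{f:1}.
For such a map with slopes $-a$ and $b$, one inequality decides everything we need.
If $a^2b\le a+b$, then the second iterate restricts to a map of the same kind, and a gap opens.
If $a^2b>a+b$, then small intervals grow.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.6]
\small
\fill[black!10](.5,0) rectangle (.75,1);
\draw(0,0)node[below]{$0$}--(1,0)node[below]{$1$}--(1,1)--(0,1)--cycle;
\draw[dotted](.3333,0)--(.3333,1);
\draw[thick](0,.5)--(.3333,0) (.3333,1)--(1,0);
\begin{scope}[shift={(1.5,0)}]
\fill[black!10](.5,0) rectangle (.75,1.5);
\draw(0,0)node[below]{$0$}--(1.5,0)node[below]{$\beta$}--(1.5,1.5)--(0,1.5)--cycle;
\draw[dotted](0,1)--(1,1)--(1,0)node[below]{$1$};
\draw[thick](0,1.5)--(1,0)--(1.5,.5);
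\end{scope}
\end{tikzpicture}
\caption{The maps $S$ (left) and $R$ (right) for $\beta=3/2$. The gap is shaded.}
\label{f:1}
\end{figure}

This dichotomy for skew tent maps is classical.
It goes back to Ito, Tanaka and Nakada~\cite{ITN}, and elementary accounts are given by Bassein~\cite{Bassein} and by Cheng and Palmer~\cite{CP}.
In particular, Lemmas~\ref{l:doubling} and~\ref{l:cycle} and Proposition~\ref{p:escape} below are versions of statements in \cite[Section~4]{CP}.
Following an interval until it is cut, as in Lemma~\ref{l:growth}, is also a standard device, used in \cite{Gora,LS}.
We prove all of these facts in the form needed here.
Our contribution is the passage from $T$ to~$R$, which we have not seen in the literature, and the count of returns to $[0,1)$ that goes with it.
This count gives the endpoints of the gaps.
It also shows why $T$ mixes even when $R$ permutes intervals cyclically: the two branches of each renormalisation take numbers of $T$-steps that differ by one.

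The results are stated in Section~\ref{s:results}.
We renormalise $R$ in Section~\ref{s:doubling}, identify the gaps in Section~\ref{s:gaps} and let intervals grow in Section~\ref{s:leo}.
Section~\ref{s:proofs} puts the pieces together.

\section{Main results}\label{s:results}

For $m\ge0$, set
\[
g_m=\Big\lfloor\frac{2^{m+1}}{3}\Big\rfloor\,,\qquad p_m=\frac{2^{m+1}+(-1)^m}{3}\,,\qquad q_m=\frac{2^{m+1}-2(-1)^m}{3}\,.
\]
Let $\gamma_0=\infty$ and, for $m\ge1$, let $\gamma_m>1$ be the positive root of $X^{g_m+1}-X-1$.
The numbers $\gamma_m$ decrease strictly to~$1$.
Given $\beta>1$, let $n\ge0$ be the integer with $\gamma_{n+1}\le\beta<\gamma_n$.
Following~\cite{LS}, put
\[
G_{m,k}=\begin{cases}\big(T^{2^{m+1}+k}(1),\,T^{p_{m+1}+k}(1)\big)&\text{for even } k,\\[.5ex] \big(T^{p_{m+1}+k}(1),\,T^{2^{m+1}+k}(1)\big)&\text{for odd } k,\end{cases}
\]
\[
G(\beta)=\bigcup_{0\le m<n}\ \bigcup_{0\le k<p_m}G_{m,k}\,,\qquad F(\beta)=(0,1]\setminus G(\beta)\,.
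\]
We write $\lambda$ for Lebesgue measure.
The following is the main theorem of~\cite{LS}.

\begin{theo}[{\cite[Theorem~2.2]{LS}}]\label{t:main}
Let $\beta>1$.
For every non-empty relatively open set $U\subset F(\beta)$, we have $T^k(U)=F(\beta)$ for all large~$k$.
Moreover,
\[
T^{-1}(G(\beta))\subset G(\beta)\quad\text{and}\quad\lim_{k\to\infty}\lambda\big(T^{-k}(G(\beta))\big)=0\,.
\]
\end{theo}

Our proof uses no outside result.
Together with~\eqref{e:density}, it also gives the description of the gaps.

\begin{theo}[{\cite[Theorem~2.1]{LS}}]\label{t:gaps}
The sets $G_{m,k}$, $0\le m<n$, $0\le k<p_m$, are $g_n$ disjoint non-empty intervals, and they are exactly the gaps of~$T$.
\end{theo}

We shall use that $(p_0,q_0)=(1,0)$ and
\begin{equation}\label{e:pq}
p_{m+1}=p_m+q_m\,,\quad q_{m+1}=2p_m\,,\quad 2p_m+q_m=2^{m+1}\,,\quad \{p_m,q_m\}=\{g_m,g_m+1\}\,.
\end{equation}
The last identity holds because $p_m$ and $q_m$ are consecutive integers on either side of $2^{m+1}/3$.
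It follows that $g_{m+1}=\min\{p_m+q_m,\,2p_m\}=g_m+p_m$.

\section{Return times and period doubling}\label{s:doubling}

Let $W\subset[0,\beta]$ be an interval or a point.
We say that \emph{$R^j$ has weight $s$ on $W$} if each of the sets $W,R(W),\dots,R^{j-1}(W)$ lies in $[0,1)$ or in $[1,\beta]$, and exactly $s$ of them lie in $[0,1)$.
In that case $R^j$ is affine on $W$, with slope $(-\beta)^s$.
Weights add under composition, and they count the steps of~$S$.

\begin{lemma}\label{l:weight}
Let $R^j$ have weight $s$ on $W\subset[0,1)$.
Then those of $W,R(W),\dots,R^{j-1}(W)$ that lie in $[0,1)$ are the sets $S^k(W)$, $0\le k<s$, and for these $k$ the map $S^k$ is affine on $W$ with slope $(-\beta)^k$.
If $R^j(W)\subset[0,1)$, then $R^j=S^s$ on~$W$.
\end{lemma}

\begin{proof}
Before time $j$, all points of $W$ visit $[0,1)$ at the same $s$ times, and $S$ leads from each visit to the next.
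\end{proof}

For $m\ge0$, put $a_m=\beta^{p_m}>1$ and $b_m=\beta^{q_m}\ge1$.
Let $c_0=1$, $c_{m+1}=c_m(1-1/a_m)$, and
\[
f_m(y)=\max\{a_m(c_m-y),\,b_m(y-c_m)\}\quad\text{for } y\in J_m=[0,a_mc_m]\,.
\]
Thus $f_0=R$ and $0<c_m\le1$.
By~\eqref{e:pq}, we have $a_{m+1}=a_mb_m$, $b_{m+1}=a_m^2$ and
\begin{equation}\label{e:threshold}
a_m^2b_m-a_m-b_m=\beta^{g_m}\big(\beta^{g_{m+1}+1}-\beta-1\big)\,.
\end{equation}
This number has the sign of $\beta-\gamma_{m+1}$.
Finally, set
\[
u_m=b_mc_m(a_m-1)=a_{m+1}c_{m+1}\,,\qquad v_m=a_m(c_m-u_m)\,,
\]
so that $J_{m+1}=[0,u_m]$.

\begin{lemma}\label{l:doubling}
Let $\beta\le\gamma_{m+1}$.
Then $0<u_m\le v_m<c_m$, with $u_m=v_m$ if and only if $\beta=\gamma_{m+1}$.
The map $f_m$ sends $J_{m+1}$ affinely onto $[v_m,a_mc_m]$.
Moreover, $f_m^2=f_{m+1}$ on $J_{m+1}$, and $f_{m+1}(J_{m+1})=J_{m+1}$.
\end{lemma}

\begin{proof}
We drop the index $m$ and write $c'=c_{m+1}$.
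The first claim follows from~\eqref{e:threshold} and
\[
v-u=c\,(a+b-a^2b)\,,\qquad c-v=c\,(a-1)(ab-1)\,.
\]
On $[0,u]$, we therefore have $f(y)=a(c-y)$, which gives the second claim.
This value is larger than $c$ for $y<c'$ and smaller than $c$ for $y>c'$.
So $f^2(y)=ab\,(c'-y)$ on $[0,c']$ and $f^2(y)=a^2(y-c')$ on $[c',u]$, that is, $f^2=f_{m+1}$.
The first branch has image $[0,u]$.
The second has maximum $f^2(u)=f(v)=v-a(v-u)\le u$.
\end{proof}

From now on, $N\ge0$ is the integer with
\[
\gamma_{N+1}<\beta\le\gamma_N\,.
\]
Thus $N=n$, except that $N=n+1$ when $\beta=\gamma_{n+1}$.
Lemma~\ref{l:doubling} applies to all $m<N$.

\begin{lemma}\label{l:times}
Let $0\le m\le N$.
Then $R^{2^m}=f_m$ on $J_m$, and $f_m(J_m)=J_m$.
The map $R^{2^m}$ has weight $p_m$ on $[0,c_m)$ and weight $q_m$ on $(c_m,a_mc_m]$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear, and the first two claims pass from $m<N$ to $m+1$ by Lemma~\ref{l:doubling}.
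The intervals $[0,c_{m+1})$ and $(c_{m+1},u_m]$ both lie in $[0,c_m)$.
The map $f_m$ sends the first into $(c_m,a_mc_m]$ and the second into $[0,c_m)$.
Hence $R^{2^{m+1}}$ has weights $p_m+q_m=p_{m+1}$ and $2p_m=q_{m+1}$ on them.
\end{proof}

\section{Structure of the gaps}\label{s:gaps}

Define
\[
\Lambda_m=\bigcup_{0\le j<2^m}R^j(J_m)\quad(0\le m\le N)\,,\qquad\Gamma_m=(u_m,v_m)\quad(0\le m<N)\,.
\]
We have $\Lambda_0=[0,\beta]$, and $R(\Lambda_m)=\Lambda_m$ by Lemma~\ref{l:times}.

\begin{lemma}\label{l:cycle}
For $m\le N$, the maps $R^j$, $0\le j<2^m$, are injective on $J_m$, and the intervals $R^j(J_m)$ have disjoint interiors.
For $m<N$, the set $\Lambda_m$ is the disjoint union of $\Lambda_{m+1}$ and the intervals $R^j(\Gamma_m)$, $0\le j<2^m$.
\end{lemma}

\begin{proof}
The first statement is trivial for $m=0$; assume it for some $m<N$.
By Lemmas~\ref{l:doubling} and~\ref{l:times}, the interval $J_m$ consists of the three consecutive pieces $J_{m+1}$, $\Gamma_m$, $R^{2^m}(J_{m+1})$, and $R^{2^m}$ is injective on~$J_{m+1}$.
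Applying the continuous injection $R^j$, $j<2^m$, we see that $R^j(J_m)$ consists of the consecutive pieces
\[
R^j(J_{m+1})\,,\quad R^j(\Gamma_m)\,,\quad R^{2^m+j}(J_{m+1})\,.
\]
This gives the first statement for $m+1$.
The middle piece is open, so it meets no other $R^i(J_m)$, $i<2^m$.
This gives the second statement for~$m$.
\end{proof}

\begin{prop}\label{p:gaps}
The intervals $G_{m,k}$, $0\le m<n$, $0\le k<p_m$, are non-empty and disjoint.
The reflection $y\mapsto1-y$ maps $\Phi=\Lambda_N\cap[0,1)$ onto $F(\beta)$.
\end{prop}

\begin{proof}
Let $m<N$.
The $f_m$-orbit of $0$ begins with $0,\,a_mc_m,\,u_m,\,v_m$, and these three steps have weights $p_m,\,q_m,\,p_m$.
By Lemma~\ref{l:weight} and~\eqref{e:pq},
\[
u_m=S^{p_{m+1}}(0)\,,\qquad v_m=S^{2^{m+1}}(0)\,.
\]
Now apply Lemma~\ref{l:weight} to $R^{2^m}$ on $[0,c_m)\supset[u_m,v_m]$.
The part of $\bigcup_{j<2^m}R^j(\Gamma_m)$ in $[0,1)$ consists of the intervals $S^k(\Gamma_m)$, $0\le k<p_m$, and $S^k$ is affine on $[u_m,v_m]$ with slope $(-\beta)^k$.
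Since $1-S^i(0)=T^i(1)$ for all $i$, the reflection of $S^k(\Gamma_m)$ is $G_{m,k}$.

By Lemma~\ref{l:cycle}, the intervals $S^k(\Gamma_m)$, $m<N$, $k<p_m$, are disjoint, with union $[0,1)\setminus\Lambda_N$.
By Lemma~\ref{l:doubling}, they are non-empty for $m<n$, and empty for $m=n$ if $N=n+1$.
\end{proof}

\begin{prop}\label{p:escape}
Only countably many points have an $R$-orbit that avoids $\Lambda_N$.
\end{prop}

\begin{proof}
Such an orbit meets $\Lambda_m$ but not $\Lambda_{m+1}$, for some $m<N$.
It then contains a point $z\in J_m$, and all $f_m$-iterates of $z$ lie in $J_m\setminus\Lambda_{m+1}=\Gamma_m$.
On $\Gamma_m$, the map $f_m$ is affine with slope $-a_m<-1$, so $z$ is its fixed point.
This leaves at most $N$ possible points~$z$, and $R$ is at most two-to-one.
\end{proof}

\section{Locally eventually onto}\label{s:leo}

In this section and the next, we drop the index $N$ from $f_N,J_N,a_N,b_N,c_N,p_N,q_N$.
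Put $K=(0,c)\subset(0,1)$.
Since $\beta>\gamma_{N+1}$, equation~\eqref{e:threshold} gives
\[
\kappa=\frac{a^2b}{a+b}>1\,.
\]
For non-empty open intervals $U,V\subset(0,\beta)$, write $U\xrightarrow{s}V$ if some $R^j$ has weight $s$ on a subinterval of $U$ and maps this subinterval onto~$V$.
We omit $s$ when its value does not matter.
Arrows can be composed, their labels being added, and $V$ can be replaced by any smaller interval.
By Lemma~\ref{l:weight},
\begin{equation}\label{e:cover}
U\xrightarrow{s}V\ \text{ and }\ U,V\subset(0,1)\quad\Longrightarrow\quad S^s(U)\supset V\,.
\end{equation}

\begin{lemma}\label{l:growth}
We have $U\to K$ for every non-empty open interval $U\subset J$.
\end{lemma}

\begin{proof}
As long as the images $f^i(U)$ avoid $c$, each step multiplies their length by $a>1$ or by $b\ge1$.
If this went on forever, then $b=1$ and the images would eventually stay to the right of~$c$.
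That is impossible, since then $f(y)=y-c$ there.
So there is a first $i\ge0$ with $c\in f^i(U)$, say $f^i(U)=(c-\ell,\,c+\ell')$.
By Lemma~\ref{l:times}, we get $U\to(0,a\ell)$ and $U\to(0,b\ell')$, where
\[
\max\{a\ell,\,b\ell'\}\ge\frac{b\cdot a\ell+a\cdot b\ell'}{a+b}=\frac{ab}{a+b}\,(\ell+\ell')\,.
\]
In particular, $U\to(0,\varepsilon)$ for some $\varepsilon>0$.

If $\varepsilon<c$, apply the same argument to $(0,\varepsilon)$.
Now $i\ge1$, and the first step multiplies the length by~$a$.
Hence $\ell+\ell'\ge a\varepsilon$, and $(0,\varepsilon)\to(0,\kappa\varepsilon)$.
After finitely many repetitions, we reach an interval containing~$K$.
\end{proof}

\begin{lemma}\label{l:cover}
We have $S^k(K)\supset\Phi$ for all large $k$.
\end{lemma}

\begin{proof}
Let $K'=(c,ac)$ and $V=f(K')$.
The interval $f(K)=(0,ac)$ contains $K$, $K'$ and~$V$.
By Lemma~\ref{l:growth}, $V\xrightarrow{r}K$ for some~$r$.
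So there are two loops
\[
K\xrightarrow{p}K\xrightarrow{p}V\xrightarrow{r}K\qquad\text{and}\qquad K\xrightarrow{p}K'\xrightarrow{q}V\xrightarrow{r}K\,,
\]
whose total weights differ by $|p-q|=1$.
By~\eqref{e:cover}, the set of $k$ with $S^k(K)\supset K$ contains two consecutive integers.
As it is closed under addition, it contains all large integers.
Thus, for each fixed $i$, we have $S^k(K)\supset S^i(K)$ for all large~$k$.

Next, $f(K)\supset(0,c]$ gives $f^2(K)\supset[0,c]$ and $f^3(K)=J$.
Every point of $\Lambda_N$ is therefore of the form $R^j(y)$ with $y\in K$ and $j<2^{N+2}$.
Since $S$ is the first return map, $\Phi$ is covered by the finitely many sets $S^i(K)$, $i<2^{N+2}$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:gaps}, we may work with $S$ and $\Phi$ in place of $T$ and $F(\beta)$.
From $R(\Lambda_N)=\Lambda_N$ we get $S(\Phi)\subset\Phi$, which means that $T^{-1}(G(\beta))\subset G(\beta)$.

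If the $R$-orbit of a point of $[0,1)$ enters $\Lambda_N$, then it stays there, so the $S$-orbit enters~$\Phi$.
By Proposition~\ref{p:escape}, the decreasing sets $T^{-k}(G(\beta))$ have a countable intersection.
Their measures thus tend to~$0$.

Let $U\subset\Phi$ be non-empty and relatively open.
Since $\Lambda_N$ is a finite union of intervals of positive length, $U$ contains an open interval $U'$ lying in some $R^j(J)$, $j<2^N$.
Only finitely many points reach $1$ within $2^N$ steps, and we shrink $U'$ to avoid them.
Then $R^{2^N-j}$ has a weight on $U'$ and maps it onto an open interval in~$J$.
Lemma~\ref{l:growth} and~\eqref{e:cover} give $S^s(U)\supset K$ for some~$s$.
By Lemma~\ref{l:cover} and $S(\Phi)\subset\Phi$, we have $S^k(U)=\Phi$ for all large~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
By Proposition~\ref{p:gaps}, the intervals are disjoint and non-empty, and their number is $p_0+\dots+p_{n-1}=g_n$.
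No two of them share an endpoint, because $\Phi$ has no isolated point.
The invariant measure $\mu$ is absolutely continuous, so $\mu(G(\beta))=\mu(T^{-k}(G(\beta)))\to0$, and $h=0$ almost everywhere on $G(\beta)$.
By~\eqref{e:density}, $h$ has bounded variation, hence $h\ge\delta>0$ on some open interval $U\subset F(\beta)$.
Choose $k$ with $T^k(U)=F(\beta)$.
The invariance of $\mu$ gives
\[
h(x)=\beta^{-k}\sum_{T^k(z)=x}h(z)\ge\delta\beta^{-k}
\]
for almost all $x\in F(\beta)$, so there are no other gaps.
\end{proof}

We close by explaining where the morphism of~\cite{LS} comes from.
Code the $R$-orbits by the letter $A$ on $[0,1)$ and $B$ on $[1,\beta]$.
The proof of Lemma~\ref{l:times} shows that the itinerary of $0$ begins with $\sigma^N(A)$, where $\sigma:A\mapsto AB,\ B\mapsto AA$ is the period-doubling morphism.
For $\beta<2$, the digit $\lfloor\beta x\rfloor+1$ equals $1$ or $2$ according as the excursion of $1-x$ up to its first return is $A$ or~$AB$.
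On these two blocks, $\sigma$ acts as $1\mapsto2$, $2\mapsto211$.

\end{document}
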